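\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{\textbf{Question}}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trd}{trd}

\begin{document}
\title{Wild subgroups of index two in groups of Morley rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an uncountably categorical group of Morley rank $2$ whose subgroups of index $2$ interpret, between them, all countable structures in finite languages. The same is true of its extensions of index $2$. This answers a question of Halevi and Shelah, and neither the rank nor the index can be lowered.
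\end{abstract}

\maketitle

\section{Introduction}
How much of the model theory of a group survives a change of finite index? Starting from an abelian group one cannot lose stability, since all abelian-by-finite groups are stable (see \cite{BCM}). In general one can. Thomas observed that extending $\mathrm{SL}_2(\mathbb{C})$ by complex conjugation gives an unstable group, although that group is still definable in the real field. The history is recounted in \cite{HS}.

Halevi and Shelah \cite[Theorem 1.2]{HS} showed that all tameness may be lost. For each odd prime $p$ they found an $\omega$-stable group such that every countable structure in a finite language is interpretable in one of its extensions of index $2$, and in one of its normal subgroups of index $p$. Their group comes from Mekler's construction and has infinite Morley rank. They asked whether the subgroup can have index $2$. We consider a stronger form of their question.

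\begin{question}
Can this happen with a subgroup of index $2$ in a group of finite Morley rank? If so, how small can the rank be?
\end{question}

It can, and the least possible rank is $2$.

\begin{theorem}[Lemma \ref{L:rank}, Propositions \ref{P:up} and \ref{P:down}]\label{T:main}
Let $p$ be any prime and $\kappa$ an infinite cardinal. There is a connected, uncountably categorical group $H$ of Morley rank $2$ and cardinality $\kappa$ such that every structure of cardinality at most $\kappa$ in a finite language is interpretable in:
\begin{enumerate}
\item some group $(G,\cdot)$ with $H\trianglelefteq G$ and $[G:H]=p$;
\item some group $(K,\cdot)$ with $K\trianglelefteq H$ and $[H:K]=p$.
\end{enumerate}
The group $H$ is nilpotent of class $2$. Its exponent is $p$ if $p$ is odd and $4$ if $p=2$, and its theory does not depend on $\kappa$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The rank is optimal in each direction. A group of Morley rank at most $1$ is abelian-by-finite \cite{Rei}, so its finite extensions and finite-index subgroups are stable. The class and the exponent are optimal among $p$-groups for the same reason.

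\item Every index $n\geq 2$ occurs in rank $2$. For a prime $p$ dividing $n$ and a cyclic group $C$ of order $n/p$, consider $K\trianglelefteq H\times C\trianglelefteq G\times C\times C$. Note, however, that for odd $p$ our extension of $H$ has index $p$, whereas the one in \cite{HS} has index $2$.

\item Part (1) also holds for a two-dimensional unipotent algebraic group over any algebraically closed field of characteristic $p$ and cardinality $\kappa$ (Proposition \ref{P:up}).
\end{enumerate}
\end{remark}

As in \cite{HS}, the extension comes from an automorphism and the subgroup from a linear functional on $H/Z(H)$. Our group is defined over a strongly minimal expansion of a field. This expansion is provided by the version of Hrushovski's fusion \cite{Hr92} due to Baudisch, Martin-Pizarro and Ziegler \cite{BMZ}. Nilpotent groups of rank $2$ were first built by Hrushovski's method in \cite{Bau}. The main step is to find a definable set of $14$-tuples with so few linear relations that a functional can be prescribed freely on $8$ coordinates of every tuple. A majority vote among the coordinates then defines an arbitrary subset.

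The appendix shows that the two directions really differ. Every finite-index subgroup of an algebraic group over $\overline{\FF}_p$ has a simple theory, so no such algebraic group satisfies part (2).

Parameters are allowed in all definitions and interpretations. By \cite[Theorem 5.5.1]{Hodges}, a structure of cardinality at most $\kappa$ in a finite language is interpretable in a graph of cardinality at most $\kappa$. It is therefore enough to interpret graphs.

\section{The Construction}
Fix a prime $p$ and put $q=p^3$. We use the additive polynomials
\[f(x)=x^q-x,\qquad g(x)=x+x^p+x^{p^2}.\]
On $\FF_q$ the map $g$ is the trace to $\FF_p$. Choose an $\FF_p$-basis $c_1,c_2,c_3$ of $\FF_q$ with $g(c_1)=g(c_2)=0$ and $g(c_3)=1$. Then $\zeta=c_2/c_1$ is not in $\FF_p$, so $\FF_q=\FF_p[\zeta]$. Put
\[h(x)=g(\zeta x)-\zeta g(x)=(\zeta^p-\zeta)x^p+(\zeta^{p^2}-\zeta)x^{p^2}.\]
Both coefficients are nonzero. On an algebraically closed field $f$, $g$ and $h$ are surjective, so they map subgroups of finite index to subgroups of finite index.

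\begin{definition}
Let $F$ be an algebraically closed field of characteristic $p$ and let $\sigma:F\to F$ be $\FF_q$-linear. Put $b(x,y)=g(x)y+f(x)\sigma(f(y))$. The group $H(F,\sigma)$ is the set $F\times F$ with the law
\[(x,z)(y,w)=(x+y,\ z+w+b(x,y)).\]
For an additive subgroup $U\leq F$, let $K_U=U\times F$. This is a normal subgroup of index $[F:U]$.
\end{definition}

Since $b$ is biadditive, this is a group, and $(x,z)^n=(nx,\,nz+\binom n2b(x,x))$. The commutator of $(x,z)$ and $(y,w)$ is the central element $(0,\beta(x,y))$, where
\[\beta(x,y)=g(x)y-g(y)x+\gamma(x,y),\qquad \gamma(x,y)=f(x)\sigma(f(y))-f(y)\sigma(f(x)).\]
The map $\gamma$ is $\FF_q$-bilinear and vanishes if either argument is in $\FF_q$. Hence
\begin{gather}
\beta(x,c_1)=c_1g(x),\qquad \beta(x,c_2)=\zeta c_1g(x),\label{E:zeta}\\
(c_3/c_1)\beta(x,c_1)-\beta(x,c_3)=x,\label{E:id}\\
\beta(\zeta x,y)-\zeta\beta(x,y)=h(x)y.\label{E:mult}
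\end{gather}

Recovering a ring from a commutator map is an idea of Mal'cev \cite{Mal}. We need to do this inside a subgroup of finite index.

\begin{lemma}\label{L:decode}
Let $U\leq F$ be an additive subgroup of finite index containing $\FF_q$. Then $Z(K_U)=0\times F$. If we identify this center with $F$, then the structure $(F,+,\cdot,\sigma,U)$ and the map $(x,z)\mapsto x$ are definable in the pure group $K_U$.
\end{lemma}
\begin{proof}
The center is given by \eqref{E:id}. Thus $K_U$ interprets the groups $U=K_U/Z(K_U)$ and $(F,+)$, together with $\beta:U\times U\to F$. We repeatedly use the following observation, which is proved by naming coset representatives and their images.
\begin{itemize}
\item[$(*)$] An additive map $F\to F$ is definable as soon as its restriction to some subgroup of finite index is definable.
\end{itemize}

By \eqref{E:zeta}, multiplication by $\zeta$ is definable on $c_1g(U)$, and hence on $F$. So multiplication by each element of $\FF_q$ is definable. Now \eqref{E:id} defines the inclusion of $U$ in $F$, and from here on we regard $U$ as a definable subgroup of $F$. By \eqref{E:zeta} and $(*)$, the maps $g$ and $h$ are definable.

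The subgroup $U_1=h(U\cap\zeta^{-1}U)$ has finite index, and \eqref{E:mult} defines the field multiplication on $U_1\times U$. Given $a\in F^\times$, choose a nonzero $u\in U_1\cap a^{-1}U_1$. The pairs $(uy,(au)y)$ with $y\in U$ form the graph of multiplication by $a$ on $uU$. By $(*)$, multiplication by each fixed element of $F$ is definable. The identity $(u+a)(y+a')=uy+ay+a'u+aa'$ then defines multiplication on each of the finitely many cosets of $U_1\times U$.

Consequently $f$ is definable, and so is $\gamma$ on $U\times U$. Fix $x_0\in U\setminus\FF_q$. Then
\[\sigma(f(y))=\frac{\gamma(x_0,y)+f(y)\sigma(f(x_0))}{f(x_0)}\]
defines $\sigma$ on $f(U)$, and $(*)$ completes the proof.
\end{proof}

We next choose $F$ and $\sigma$.

\begin{fact}[{\cite{BMZ}}]\label{F:fusion}
Let $T_0$ be the theory of infinite vector spaces over a finite field $\FF$. Let $T_1,T_2\supseteq T_0$ be countable complete strongly minimal theories with the definable multiplicity property (DMP), whose languages intersect in that of $T_0$. Then $T_1\cup T_2$ has a strongly minimal completion $T$ such that every finite subset $A$ of a model of $T$ satisfies
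\[\dim_{\FF}A\leq \rk_1(A)+\rk_2(A).\]
Here $\dim_\FF A$ is the dimension of the span of $A$, and $\rk_i$ is the rank in the pregeometry of $T_i$.
\end{fact}

Let $k$ be a countable algebraically closed field of infinite transcendence degree over $\FF_p$, and let $D\subseteq k$ be the field with $q^{12}$ elements. Take $\FF=\FF_q$. Let $T_1$ be the theory of algebraically closed fields with constants for $k$, and let $T_2$ be the theory of infinite $D$-vector spaces. The first has the DMP by \cite{Hr92}, and the second has it by $\aleph_0$-categoricity. Fix a theory $T$ as in Fact \ref{F:fusion}.

In a model $F\models T$ we write $\lambda\star x$ for the action of $D$ given by $T_2$, and $\dim_D$ refers to this action. It agrees with field multiplication when $\lambda\in\FF_q$. Put $\sigma(x)=\lambda_0\star x$, where $\lambda_0$ generates $D^\times$. Then $\sigma$ is $\FF_q$-linear, and the whole structure on $F$ is definable in $(F,+,\cdot,\sigma)$. The group of Theorem \ref{T:main} is $H(F,\sigma)$, for any $F\models T$ of cardinality $\kappa$.

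\begin{lemma}\label{L:rank}
For $F\models T$, the pure group $H=H(F,\sigma)$ is connected, uncountably categorical and of Morley rank $2$. It has class $2$ and exponent $p$, or exponent $4$ if $p=2$. Its theory does not depend on $F$.
\end{lemma}
\begin{proof}
The group is $\emptyset$-definable in the complete theory $T$, on a set of rank $2$ and degree $1$. So it is connected and has rank at most $2$, and its theory is determined by $T$. Its center is strongly minimal, and by Lemma \ref{L:decode} it is definably isomorphic to $H/Z(H)$. Hence $H$ has rank exactly $2$ and is analysable in one strongly minimal set. It is therefore unidimensional and $\omega$-stable, that is, uncountably categorical. The class and exponent are read off from the formulas for commutators and powers.
\end{proof}

\section{Going Up}
In this section $F$ is any algebraically closed field of characteristic $p$, the $\FF_q$-linear map $\sigma$ is arbitrary, and $H=H(F,\sigma)$. When $\sigma=0$, this is a two-dimensional unipotent algebraic group.

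For an additive map $\theta:F\to F$, let $G_\theta$ be $F\times\FF_p\times F$ with the law
\[(x,i,z)(y,j,w)=(x+y,\ i+j,\ z+w+b(x,y)+i\theta(y)).\]
This is the semidirect product of $H$ with a cyclic group of order $p$ acting by $(x,z)\mapsto(x,z+\theta(x))$.

Since $h$ is surjective and not injective, there is $y_1\notin\FF_q$ with $h(y_1)\in\FF_q$. The sum $C=\FF_q+\FF_py_1+\FF_p\zeta y_1$ is direct. Call $\theta$ \emph{normalized} if $\theta(\FF_q)=0$, $\theta(y_1)=0$ and $\theta(\zeta y_1)=1$.

\begin{lemma}\label{L:theta}
If $\theta$ is normalized, then $(G_\theta,\cdot)$ interprets $(F,+,\cdot,\theta)$.
\end{lemma}
\begin{proof}
The commutator of $v=(x,i,z)$ with $(y,0,0)$ is $(0,0,\tilde\beta(v,y))$, where $\tilde\beta(v,y)=\beta(x,y)+i\theta(y)$. By \eqref{E:id}, \eqref{E:mult} and the antisymmetry of $\beta$,
\[x=(c_3/c_1)\tilde\beta(v,c_1)-\tilde\beta(v,c_3),\qquad i=\tilde\beta(v,\zeta y_1)-\zeta\tilde\beta(v,y_1)+h(y_1)x.\]
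Thus $Z(G_\theta)=Z(H)$. By \eqref{E:zeta}, the pairs $(\tilde\beta(v,c_1),\tilde\beta(v,c_2))$ form the graph of multiplication by $\zeta$, so the scalars from $\FF_q$ act definably on the center. The displayed formulas now show that $v\mapsto i$ is definable, and hence so is $H$. Apply Lemma \ref{L:decode} with $U=F$, and recover $\theta$ by taking commutators with $(0,1,0)$.
\end{proof}

\begin{proposition}\label{P:up}
Every structure of cardinality at most $|F|$ in a finite language is interpretable in some group $G\trianglerighteq H$ with $[G:H]=p$.
\end{proposition}
\begin{proof}
Let $\Gamma=(I,R)$ be a graph with $|I|\leq |F|$. Enumerate the vertices in order type $|I|$ and place them in $F$ one at a time. We choose each vertex so that it is not algebraic of degree at most $2$ over the field generated by $C$ and the earlier vertices. This is possible because that field is either finitely generated or of cardinality less than $|F|$.

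The elements $u$ and $u^2$ for $u\in I$, and $uv$ for two-element sets $\{u,v\}\subseteq I$, are then $\FF_p$-linearly independent modulo $C$. To see this, view a relation as a polynomial in the last vertex that occurs in it, and use induction. So there is a normalized $\theta$ with
\[\theta(u)=\theta(u^2)=u,\qquad \theta(uv)=\begin{cases}1&\text{if }\{u,v\}\in R,\\0&\text{otherwise}\end{cases}\quad(u\neq v),\]
which vanishes on a complement of the span of $C$ and these elements.

Since $\theta(1)=0$, the definable set $\theta(\theta(F))$ is the $\FF_p$-span of $I$. The product $(x,y)\mapsto\theta(\theta(xy))$ turns it into the ring $\bigoplus_I\FF_p$, whose primitive idempotents are exactly the elements of $I$. Thus $I$ is definable, and the formula $\theta(uv)=1$ defines $R$ on it. By Lemma \ref{L:theta}, $G_\theta$ interprets $\Gamma$.
\end{proof}

\section{Going Down}
Now let $F\models T$. In view of Lemma \ref{L:decode}, we want to code a graph by a single $\FF_p$-hyperplane of $F$. We begin by rewriting the inequality of Fact \ref{F:fusion}.

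For $x\in F$ the map $\lambda\mapsto\lambda\star x$ is $\FF_q$-linear from $D$ to $F$. The twelve maps $\lambda\mapsto\lambda^{q^i}$ form an $F$-basis of the space of such maps. As $F$ is perfect, there are unique $\tau_0(x),\dots,\tau_{11}(x)\in F$ with
\begin{equation}\label{E:tau}
\lambda\star x=\sum_{i<12}(\lambda\,\tau_i(x))^{q^i}\qquad\text{for all }\lambda\in D.
\end{equation}
By uniqueness, each $\tau_i$ is $\emptyset$-definable and additive, and $\tau_i(\lambda\star x)=\lambda\,\tau_i(x)$. We apply $\tau_i$ to tuples coordinatewise. For finite $X\subseteq F$ put
\[\delta_i(X)=\dim_DX-\trd(\tau_i(X)/k)\ \geq 0,\]
where $\trd$ is transcendence degree in the field.

\begin{lemma}\label{L:tau}
\begin{enumerate}
\item For every finite $X\subseteq F$ we have $\sum_{i<12}\delta_i(X)\leq\dim_DX$.
\item If $x\neq0$, then $\tau_i(x)\in k$ for at most one $i$.
\item Each $\tau_i$ has finite kernel.
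\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $A$ be the $D$-span of $X$ and let $d=\dim_DX$. Fact \ref{F:fusion} gives $12d\leq\trd(A/k)+d$. By \eqref{E:tau}, $\trd(A/k)\leq\sum_i\trd(\tau_i(X)/k)=12d-\sum_i\delta_i(X)$.

(2) This is (1) for $X=\{x\}$.

(3) By strong minimality, the only infinite definable subgroup of $(F,+)$ is $F$. If $\ker\tau_i$ is infinite, then $\tau_i=0$. By (2), any other $\tau_j$ is then injective and omits the value $1$. Its image is an infinite proper definable subgroup, a contradiction.
\end{proof}

Let $Q(y)=\sum_{j=1}^7y_jy_{j+7}$, a quadratic form on $F^{14}$. For a matrix $a=(a_{ij})_{i<12,\,0\leq j\leq14}\in F^{180}$, let $S_a$ be the set of $x\in F^{14}$ satisfying
\begin{equation}\label{E:S}
Q(\tau_i(x))+\sum_{j=1}^{14}a_{ij}\tau_i(x_j)+a_{i0}=0\qquad\text{for all }i<12.
\end{equation}
Note that two points $x,x'$ with $\tau_i(x)\neq\tau_i(x')$ impose two independent affine conditions on the row $a_i\in F^{15}$.

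\begin{lemma}\label{L:large}
There is $a\in k^{180}$, with entries algebraically independent over $\FF_p$, such that $S_a$ has Morley rank at least $2$.
\end{lemma}
\begin{proof}
Work in a saturated model of $T$. Morley rank, denoted by $\rk$, is additive and definable there. Choose $x_1,\dots,x_{14}$ and the $168$ entries $a_{ij}$ with $j\geq1$ to be independent generics, and let \eqref{E:S} determine the $a_{i0}$. Then $\rk(x,a)=182$, so $\rho=\rk(x/a)$ is at least $2$.

Let $x'$ realize $\tp(x/a)$ independently of $x$ over $a$. Then $x'\notin\acl(x)$, so $\tau_i(x)\neq\tau_i(x')$ for every $i$, by Lemma \ref{L:tau}(3). Each row of $a$ therefore has rank at most $13$ over $x,x'$, and
\[182+\rho=\rk(x,x',a)\leq 28+12\cdot13=184.\]
Thus $\rho=2$ and $\rk(a)=180$.

It follows that the $\emptyset$-definable set $\{a:\rk(S_a)\geq2\}$ has rank $180$. We can choose a point of it one coordinate at a time, keeping the fibre of full rank. Each step excludes only finitely many values. So the coordinates can be taken to be distinct members of a transcendence basis of $k$.
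\end{proof}

Fix such an $a$ and put $S=S_a$. To bound the number of linear relations among points of $S$, we need a criterion for quadrics to intersect in the expected dimension. Its proof is the classical count by Gauss sums.

\begin{lemma}\label{L:quadrics}
Let $L\leq(F^{14})^N$ be an $F$-subspace of dimension $d$ defined over a finite field. Assume that for every $J\subseteq\{1,\dots,N\}$ the projection $L_J$ of $L$ to $(F^{14})^J$ has dimension at least $8|J|$. Then for every affine function $A$ on $F^{14}$ the algebraic set
\[V_A=\{(y^1,\dots,y^N)\in L:\ Q(y^\alpha)+A(y^\alpha)=0\text{ for all }\alpha\}\]
has dimension at most $d-N$.
\end{lemma}
\begin{proof}
First let $A=0$. Let $\FF_t$ be any finite field over which $L$ is defined, and let $\psi$ be a nontrivial additive character of it. For $\lambda\in\FF_t^N$ with support $J$, put $Q_\lambda(y)=\sum_\alpha\lambda_\alpha Q(y^\alpha)$. Its polar form $B_\lambda$ is nondegenerate on $(F^{14})^J$, in every characteristic. Since $L_J$ has codimension at most $6|J|$, the rank of $B_\lambda$ on $L_J$, and hence on $L$, is at least $14|J|-12|J|=2|J|$. With averages taken over $L(\FF_t)$, this gives
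\[\bigl|\mathbb{E}_y\,\psi(Q_\lambda(y))\bigr|^2\leq\mathbb{E}_z\bigl|\mathbb{E}_y\,\psi(B_\lambda(y,z))\bigr|\leq t^{-2|J|}.\]
At most $t^{|J|}$ vectors $\lambda$ have support $J$. Therefore
\[|V_0(\FF_t)|=t^{d-N}\sum_\lambda\mathbb{E}_y\,\psi(Q_\lambda(y))\leq2^Nt^{d-N}.\]
The Lang--Weil estimate \cite{LW} yields $\dim V_0\leq d-N$.

For general $A$, consider a component of $V_A$ of dimension $m\geq1$. Its projective closure meets the hyperplane at infinity in a set of dimension $m-1$. That set lies in the projectivization of the cone $V_0$, so $m\leq d-N$. Components of dimension $0$ satisfy the bound because $d\geq 8N$.
\end{proof}

For finite $P\subseteq S$, let $X_P\subseteq F$ be the set of all coordinates of points of $P$, and put $d(P)=\dim_DX_P$. The next lemma is the heart of the argument.

\begin{lemma}\label{L:sparse}
For every finite $P\subseteq S$ we have $d(P)\geq8|P|$.
\end{lemma}
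\begin{proof}
Let $P=\{x^1,\dots,x^N\}$ have $N\geq1$ elements, and put $d=d(P)$. Consider all $D$-linear relations, with respect to $\star$, among the $14N$ coordinates. Read as linear equations over the field $F$, they define a subspace $L\leq(F^{14})^N$ of dimension $d$, defined over $D$. The equations of $L_J$ are the relations supported on $J$, so
\[\dim L_J=d(\{x^\alpha:\alpha\in J\}).\]
Since $\tau_i(\lambda\star x)=\lambda\tau_i(x)$, the tuple $w_i=(\tau_i(x^1),\dots,\tau_i(x^N))$ lies in $L$ for each $i$.

Suppose first that $N\leq2$. By Lemma \ref{L:tau}(2), there are at least $11$ indices $i$ for which the points $\tau_i(x^\alpha)$ are distinct. For such an $i$, \eqref{E:S} gives $\trd(a_i/\FF_p(w_i))\leq15-N$. We also have $\trd(w_i/\FF_p)\leq d$ and $\trd(a_i/\FF_p)=15$. Hence
\[\trd(w_i/k)\leq\trd(w_i/\FF_p(a_i))\leq d+(15-N)-15=d-N.\]
So $\delta_i(X_P)\geq N$ for these $i$, and Lemma \ref{L:tau}(1) gives $d\geq11N$.

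For general $N$, the desired inequality improves itself.

\begin{claim}
If $d(P')\geq8|P'|$ for every $P'\subseteq P$, then $d(P)\geq12|P|$.
\end{claim}
\begin{proof}
The hypothesis says that $L$ satisfies the assumption of Lemma \ref{L:quadrics}. By \eqref{E:S}, each $w_i$ lies in a set $V_A$ defined over $k$. Hence $\delta_i(X_P)\geq N$ for all twelve $i$, and Lemma \ref{L:tau}(1) applies.
\end{proof}

Now suppose that $P$ is a counterexample of least size $N$. Then $N\geq3$. Removing one point gives a set $P_0$ to which the claim applies. So
\[d(P)\geq d(P_0)\geq12(N-1)\geq8N,\]
a contradiction.
\end{proof}

\begin{fact}[Rado \cite{Rado}]\label{F:Rado}
Let $(X_i)_{i\in I}$ be a family of finite subsets of a vector space. Suppose that $\bigcup_{i\in J}X_i$ spans a space of dimension at least $|J|$ for every finite $J\subseteq I$. Then there is a linearly independent family $(v_i)_{i\in I}$ with $v_i\in X_i$.
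\end{fact}
The case of infinite $I$ follows from the finite case by compactness.

\begin{corollary}\label{C:vote}
For every $Y\subsetneq S$ there is an additive subgroup $U\leq F$ of index $p$ such that
\[Y=\{x\in S:\ x_j\in U\text{ for at least $8$ indices }j\}.\]
\end{corollary}
\begin{proof}
Apply Fact \ref{F:Rado} over $\FF_p$ to the family that lists $\{x_1,\dots,x_{14}\}$ eight times for each $x\in S$. Its hypothesis holds by Lemma \ref{L:sparse}. We obtain, for each $x\in S$, a set $J_x$ of eight indices such that the whole family $(x_j)_{x\in S,\,j\in J_x}$ is linearly independent.

Choose an $\FF_p$-linear $\ell:F\to\FF_p$ such that, for $j\in J_x$, we have $\ell(x_j)=0$ if $x\in Y$ and $\ell(x_j)=1$ if $x\notin Y$. It is nonzero because $Y\neq S$. Let $U=\ker\ell$. A point of $Y$ has at least $8$ coordinates in $U$, and any other point of $S$ has at most $6$.
\end{proof}

\begin{proposition}\label{P:down}
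Let $F\models T$. Every structure of cardinality at most $|F|$ in a finite language is interpretable in some normal subgroup of index $p$ of $H(F,\sigma)$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be a nonempty graph of cardinality at most $|F|$. By adding a vertex joined to all the others, we may assume that $\Gamma$ has no isolated vertices.

Since $S$ has rank at least $2$, some projection $\pi:S\to F^2$ onto two coordinates has an image of rank $2$. By strong minimality, all but finitely many $u\in F$ have the property that $(u,v),(v,u)\in\pi(S)$ for all but finitely many $v$. By recursion we can therefore choose $I\subseteq F$ of cardinality $|F|$ such that $\pi(S)$ contains every pair of distinct elements of $I$.

Place the vertices of $\Gamma$ in a proper subset of $I$, and let $R\subseteq\pi(S)$ be its edge relation. Then $Y=\pi^{-1}(R)$ is a proper subset of $S$. Let $U$ be given by Corollary \ref{C:vote}. The structure $(F,+,\cdot,\sigma,U)$ defines $Y$. Hence it defines $R=\pi(Y)$, and also the vertex set, which is a projection of $R$.

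Finally, choose a nonzero $c$ in the finite-index subgroup $\bigcap_{\lambda\in\FF_q^\times}\lambda^{-1}U$. Then $U'=c^{-1}U$ has index $p$ and contains $\FF_q$. By Lemma \ref{L:decode}, $K_{U'}$ interprets $(F,+,\cdot,\sigma,U')$, which defines $U$ and hence $\Gamma$.
\end{proof}

\begin{remark}
Instability alone needs no fusion. Let $F$ be any algebraically closed field of characteristic $p$, and let $U=\ker\ell$ be an $\FF_p$-hyperplane containing $\FF_q$. The bilinear form $\ell(xy)$ is nondegenerate, so the formula $xy\in U$ has the independence property. By Lemma \ref{L:decode}, so does the subgroup $K_U$ of the algebraic group $H(F,0)$.
\end{remark}

We do not know the answer to the following question. The appendix rules out the field $\overline{\FF}_p$.

\begin{question}
Does some algebraic group over an algebraically closed field satisfy Theorem \ref{T:main}(2)?
\end{question}

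\appendix
\section{Algebraic groups over $\overline{\FF}_p$}
Here $F=\overline{\FF}_p$, and algebraic groups are identified with their groups of $F$-points. We use character sums to show that finite-index subgroups behave generically, as Tran \cite{Tran} did for multiplicative circular orders on $F$. See also \cite{Hr19} for additive characters of finite fields, and \cite{dE} for generic additive subgroups of infinite index. The passage from genericity to simplicity follows the method of \cite{CP}.

\begin{lemma}\label{L:equi}
Let $W$ be a connected commutative algebraic group over $F$. Let $\chi:W\to\mathbb{C}^\times$ be a character of finite order that is nontrivial on every nontrivial closed connected subgroup. If $X$ is an irreducible variety and $u:X\to W$ is a nonconstant morphism, then the average of $\chi\circ u$ over $X(\FF_t)$ tends to $0$ as $t=p^{n!}\to\infty$.
\end{lemma}
\begin{proof}
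After a translation we may assume that $0\in u(X)$. Then $u(X)$ generates a nontrivial closed connected subgroup $W'$, and the sum map $X^s\to W'$ is dominant for some $s$. Let $\phi$ be the Frobenius map of a finite field over which everything is defined.

Over a dense open subset of $W'$, the fibres of the sum map have dimension $s\dim X-\dim W'$. By Lang--Weil, the image of the uniform measure on $X^s(\FF_t)$ is thus the sum of a measure of mass $o(1)$ and a measure of bounded density with respect to the uniform measure on $W'(\FF_t)$. Its Fourier coefficient at a character $\psi$ is the $s$-th power of the average of $\psi\circ u$.

Fix $\varepsilon>0$. By Parseval's identity there is an integer $B$ such that, for all large $t$, at most $B$ characters of $W'(\FF_t)$ have an average of absolute value at least $\varepsilon$. Composition with $\phi$ permutes these characters, so $\phi^{B!}$ fixes each of them. If the restriction of $\chi$ were among them for infinitely many $t=p^{n!}$, then $\chi$ would be trivial on $(\phi^{B!}-1)W'$. But $\phi^{B!}-1$ has finite kernel, so this subgroup is $W'$, a contradiction.
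\end{proof}

\begin{proposition}
Let $K$ be a subgroup of finite index in an algebraic group $H$ over $F$. Then the theory of $(F,+,\cdot,K)$ is simple. In particular, $(K,\cdot)$ interprets no infinite linear order.
\end{proposition}
\begin{proof}
It suffices to treat some finite-index subgroup of $K$, so assume that $H$ is connected and $K$ is normal. Then $[K,H]$ is a closed normal subgroup contained in $K$. Since $K$ is Zariski dense, $H/[K,H]$ is commutative. So we may assume that $H$ is commutative and that $K$ is the common kernel of characters $\chi_1,\dots,\chi_s$ of finite order.

Consider the character $\prod_j\chi_j(x_j)$ of $H^s$, and factor out the largest closed connected subgroup of its kernel. We obtain $W$ and $\chi:W\to\mu_e$ as in Lemma \ref{L:equi}, where $\mu_e$ is the group of $e$-th roots of unity. The subgroup $eW$ is connected and killed by $\chi$, so $eW=0$. The structure $(F,+,\cdot,\chi)$ defines $K$. Name all its elements, and let $\mathbb{M}$ be a monster model of its theory.

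Let $u_1,\dots,u_r:X\to W$ be morphisms on an irreducible variety, and let $\omega\in\mu_e^r$. Suppose that $\prod_j\omega_j^{m_j}=\chi(\sum_jm_ju_j)$ for every $m\in(\mathbb{Z}/e\mathbb{Z})^r$ for which $\sum_jm_ju_j$ is constant. By Fourier inversion and Lemma \ref{L:equi}, some $x\in X$ has $\chi(u_j(x))=\omega_j$ for all $j$. Irreducibility is definable in families, so this statement also holds in $\mathbb{M}$. By compactness we obtain:
\begin{itemize}
\item[$(\dagger)$] Let $E\subseteq E'$ be small algebraically closed fields with $E\subseteq\mathbb{M}$. If $\chi':W(E')\to\mu_e$ is a character extending $\chi|_{W(E)}$, then $(E',\chi')$ embeds in $\mathbb{M}$ over $E$.
\end{itemize}
By back-and-forth, $F$-isomorphisms of small algebraically closed subfields that preserve $\chi$ are elementary.

We apply the Kim--Pillay criterion \cite{KP} to algebraic independence in the field. Invariance, symmetry, transitivity, finite character and local character are inherited from the field. It remains to verify extension and the independence theorem over models. Since $eW=0$, every $\mu_e$-valued character of a subgroup of $W(E')$ extends to $W(E')$. By $(\dagger)$, both properties therefore reduce to gluing characters on a sum of subgroups.

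Let $E_1,E_2,E_3$ be algebraically closed fields, independent over a common algebraically closed subfield $E_0$. Write $E_{ij}$ for the algebraic closure of $E_iE_j$. Extension holds because $W(E_1)\cap W(E_2)=W(E_0)$.

For the independence theorem, let $\chi_{ij}$ be characters of $W(E_{ij})$ that agree on each $W(E_i)$. Suppose that $w_{12}+w_{13}+w_{23}=0$, with $w_{ij}\in W(E_{ij})$. The field type of $E_3$ over $E_{12}$ is finitely satisfiable in $E_0$. Replacing the parameters from $E_3$ by parameters from $E_0$, we get $w_{12}=w_1-w_2$ with $w_i\in W(E_i)$. Then $w_3=w_{13}+w_1=w_2-w_{23}$ lies in $W(E_{13})\cap W(E_{23})=W(E_3)$. Consequently
\[\chi_{12}(w_{12})\chi_{13}(w_{13})\chi_{23}(w_{23})=\chi_{12}(w_1-w_2)\chi_{13}(w_3-w_1)\chi_{23}(w_2-w_3)=1.\]
So the three characters glue, and the theory is simple.
\end{proof}

\begin{thebibliography}{BMZ06}

\bibitem[Bau96]{Bau} A. Baudisch, \emph{A new uncountably categorical group}, Trans. Amer. Math. Soc. 348 (1996), 3889--3940.

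\bibitem[BMZ06]{BMZ} A. Baudisch, A. Martin-Pizarro and M. Ziegler, \emph{Fusion over a vector space}, J. Math. Log. 6 (2006), 141--162.

\bibitem[BCM79]{BCM} W. Baur, G. Cherlin and A. Macintyre, \emph{Totally categorical groups and rings}, J. Algebra 57 (1979), 407--440.

\bibitem[CP98]{CP} Z. Chatzidakis and A. Pillay, \emph{Generic structures and simple theories}, Ann. Pure Appl. Logic 95 (1998), 71--92.

\bibitem[dE18]{dE} C. d'Elb\'ee, \emph{Forking, imaginaries and other features of ACFG}, arXiv:1812.09378.

\bibitem[HS26]{HS} Y. Halevi and S. Shelah, \emph{Model-theoretic tameness in finite extensions of groups}, arXiv:2605.14390.

\bibitem[Hod93]{Hodges} W. Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem[Hru92]{Hr92} E. Hrushovski, \emph{Strongly minimal expansions of algebraically closed fields}, Israel J. Math. 79 (1992), 129--151.

\bibitem[Hru19]{Hr19} E. Hrushovski, \emph{Ax's theorem with an additive character}, arXiv:1911.01096.

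\bibitem[KP97]{KP} B. Kim and A. Pillay, \emph{Simple theories}, Ann. Pure Appl. Logic 88 (1997), 149--164.

\bibitem[LW54]{LW} S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. 76 (1954), 819--827.

\bibitem[Mal60]{Mal} A. I. Mal'cev, \emph{On a correspondence between rings and groups}, Mat. Sb. 50 (1960), 257--266.

\bibitem[Rad42]{Rado} R. Rado, \emph{A theorem on independence relations}, Quart. J. Math. Oxford 13 (1942), 83--89.

\bibitem[Rei75]{Rei} J. Reineke, \emph{Minimale Gruppen}, Z. Math. Logik Grundlagen Math. 21 (1975), 357--359.

\bibitem[Tra17]{Tran} C.-M. Tran, \emph{Tame structures via character sums over finite fields}, arXiv:1704.03853.

\end{thebibliography}
\end{document}
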